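# A short proof of an upper bound on the minimum leaf number of cubic graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goedgebeur, Ozeki, Van Cleemput, and Wiener proved that every 2-connected cubic graph of order $n\ge 14$ has a spanning tree with at most $\frac{13}{85}n$ leaves. Their proof depends on Yu's theorem on path covers and on a computer search. We give an elementary proof that needs neither: we choose one extremal spanning tree and count the edges outside it. The count yields the stronger bound $\max\{2,\frac n8+\frac12\}$. It also yields their bound $\frac n6+\frac13$ for connected cubic graphs of order $n\ge 10$.

## 1. Preliminaries

Graphs are finite and simple. Recall that a connected cubic graph is 2-connected exactly when it has no bridge. A *branch* of a tree is a vertex of degree at least 3.

**Definition 1.1.** A spanning tree of a connected graph $G$ is *optimal* if no spanning tree of $G$ has fewer leaves. Its number of leaves is the *minimum leaf number* $\mathrm{ml}(G)$.

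**Definition 1.2.** A *chord* of a spanning tree $T$ of $G$ is an edge of $G$ that is not in $T$.

If $G$ is cubic of order $n$, then $T$ has $\frac n2+1$ chords. A leaf of $T$ meets two of them, a vertex of degree 2 meets one, and a branch meets none.

**Claim 1.3.** *Suppose that $\mathrm{ml}(G)\ge3$, and let $x,y$ be distinct leaves of an optimal tree $T$.*

*(a) The vertices $x$ and $y$ are not adjacent in $G$.*

*(b) If $xpqy$ is a path of $G$ and $pq\in E(T)$, then one component of $T-pq$ contains $x$ and $p$, and the other contains $q$ and $y$.*

*(c) Replacing the $x$–$y$ path of $T$ by any path of $G$ on the same vertex set gives an optimal tree. Its leaves are the two ends of the new path and the leaves of $T$ other than $x,y$.*

*Proof.* (a) Suppose that they are adjacent. As $T$ is not a path, the cycle of $T+xy$ contains a branch of $T$. Delete an edge of the cycle at this branch. We have lost two leaves and gained at most one, a contradiction.

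(b) Otherwise we may assume by symmetry that $x$ is in the component of $q$. Then $T+xp-pq$ is a spanning tree in which $x$ is not a leaf and only $q$ can be a new leaf. So it is optimal and has the adjacent leaves $q$ and $y$, contrary to (a).

(c) Deleting the edges of the old path leaves a forest with exactly one vertex of the path in each component, so adding the new path gives a spanning tree. Only the $\mathrm{ml}(G)$ listed vertices can be its leaves, hence all of them are. ∎

## 2. Introduction

The minimum leaf number measures how far a graph is from having a hamiltonian path. For connected cubic graphs of order $n$, Salamon and Wiener [7] obtained the upper bound $\frac n6+\frac43$ from a variant of depth first search, and Zoeram and Yaqubi [9] conjectured the sharp value $\frac n6+\frac13$. For 2-connected cubic multigraphs, the bound $\frac n6+\frac23$ is due to Boyd, Sitters, van der Ster, and Stougie [1].

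Goedgebeur, Ozeki, Van Cleemput, and Wiener [3] proved the bound $\frac{13}{85}n$ for 2-connected cubic graphs and used it to settle the Zoeram–Yaqubi conjecture. Chu and Fujita [2] recently applied this bound to removable matchings. The proof in [3] starts from a cover by at most $\frac n{10}$ disjoint paths, supplied by Yu's solution [8] of a conjecture of Reed. It joins the paths by means of a lemma on graphs with at most 17 vertices, which is verified by computer.

We work with a spanning tree directly, and no earlier theorem is needed. The closest argument is that of [7], where each leaf of a depth first search tree is assigned four vertices of degree 2. The exchanges in Claim 1.3 are standard. Part (a) can be found in [9], the rotation of a path at its end goes back to Pósa [5], and similar exchanges drive the local search algorithms of Salamon [6] and of Knauer and Spoerhase [4]. The contraction of triangles is folklore. What we add is a way of choosing the tree so that every leaf but one accounts for four chords.

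## 3. Results and conjectures

Our main result is the following bound.

**Theorem 3.1.** *Every 2-connected cubic graph $G$ of order $n$ satisfies $\mathrm{ml}(G)\le\max\{2,\frac n8+\frac12\}$.*

It contains the main theorem of [3].

**Corollary 3.2.** *Every 2-connected cubic graph $G$ of order $n\ge14$ satisfies $\mathrm{ml}(G)\le\frac{13}{85}n$.*

*Proof.* This is clear if $\mathrm{ml}(G)=2$. Otherwise $3\le \mathrm{ml}(G)\le\frac n8+\frac12$, so $n\ge20$ and $\mathrm{ml}(G)\le\frac{3}{20}n<\frac{13}{85}n$. ∎

The condition $n\ge14$ is implicit in [3] and is stated in [2]. It is necessary, since $\frac{13}{85}n<2$ for $n\le12$.

We deduce Theorem 3.1 from a statement that does not mention 2-connectivity. Its first part is the bound conjectured in [9] and proved in [3].

**Theorem 3.3.** *Let $G$ be a connected cubic graph of order $n$ with $\mathrm{ml}(G)\ge3$. Then $\mathrm{ml}(G)\le\frac n6+\frac13$. If every 5-cycle of $G$ is induced, then $\mathrm{ml}(G)\le\frac n8+\frac12$.*

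**Remark 3.4.** The coefficient $\frac18$ in Theorem 3.3 is best possible. Take a tree with $\ell\ge3$ leaves whose other vertices have degree 3. For each leaf take a copy of $K_{3,3}$, subdivide one of its edges, and identify the new vertex with that leaf. The result is a triangle-free cubic graph of order $8\ell-2$, and every spanning tree has a leaf in each copy. For 2-connected cubic graphs the bound $\lceil\frac n{10}\rceil$ is conjectured in [3]; we do not settle that conjecture.

## 4. Proofs of the main results

We begin with the only step that uses 2-connectivity.

*Proof of Theorem 3.1 from Theorem 3.3.* Let $G$ be a counterexample of least order. By Theorem 3.3 it has a 5-cycle $abcde$ with $ac\in E(G)$. These five vertices span no further edge, since otherwise exactly one edge would leave them, and it would be a bridge. Thus the three edges leaving the triangle $abc$ go to distinct vertices. Contracting the triangle therefore gives a smaller simple cubic graph $G'$, which is connected and bridgeless.

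Take an optimal tree of $G'$, and replace the contracted vertex by a path through $a,b,c$. Choose this path so that as many of its ends as possible meet the other tree edges. The number of leaves does not change, so $\mathrm{ml}(G)\le\mathrm{ml}(G')$. Hence $G'$ is a smaller counterexample. ∎

It remains to prove Theorem 3.3. From now on, $G$ is a connected cubic graph of order $n$ with $\ell=\mathrm{ml}(G)\ge3$.

Let $T$ be an optimal tree rooted at a leaf $r$, and let $d(v)$ be the depth of $v$, that is, its distance from $r$ in $T$. We call $T$ *deep* if
$$\Phi(T)=\sum_{v\in V(G)}n^{d(v)}$$
is maximum among all optimal trees rooted at a leaf.

Let $T$ be any deep tree. Degrees refer to $T$ and adjacency refers to $G$. We write $v^-$ for the parent of $v$, and $v'$ for its child if $v$ has degree 2. The path of $T$ from $a$ to $b$ is written $a\cdots b$, and juxtaposed paths are joined by an edge of $G$. For a leaf $u\ne r$ let $P_u=r\cdots u$. This path contains a branch, since $\ell\ge3$.

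**Lemma 4.1.** *All neighbours of a leaf $u\neq r$ lie on $P_u$.*

*Proof.* Suppose that $v$ is a neighbour of $u$ outside $P_u$. If $d(v)\le d(u)$, consider $T+uv-v^-v$. Here $v$ and its descendants have become deeper.

If $d(v)>d(u)$, let $b$ be the last branch on $P_u$, let $t$ be the next vertex on $P_u$, and consider $T+uv-bt$. Here the path $t\cdots u$, which hung from $b$, hangs in reverse order from the deeper vertex $v$.

In both cases we get a spanning tree with at most $\ell$ leaves, one of which is $r$, and with larger $\Phi$. This is a contradiction. ∎

Let $uv$ and $uw$ be the chords at a leaf $u\ne r$, with $d(v)<d(w)$. We call $v$ and $w$ the *anchors* of $u$. They lie on $P_u$ and have degree 2 by Claim 1.3(a). In particular, distinct leaves have distinct anchors. The children $v'$ and $w'$ lie on $P_u$ and differ from $u$. Put
$$S(u)=\{u,v',w'\},\qquad S(r)=\{r\}.$$
We shall count the chords that meet these sets.

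**Lemma 4.2.** *The child of every anchor has degree 2. The sets $S(u)$, taken over all leaves $u$, are pairwise disjoint, and no edge of $G$ joins two of them.*

*Proof.* Let $v$ be either anchor of a leaf $u\neq r$. The tree $T_v=T+uv-vv'$ arises by replacing $P_u$ with $r\cdots v\ u\cdots v'$. By Claim 1.3(c) it is optimal, and its leaves are those of $T$ with $v'$ in place of $u$. Hence $v'$ has degree 2 in $T$. Since distinct anchors have distinct children, the sets are disjoint. By Claim 1.3(a) applied to $T_v$, the vertex $v'$ is adjacent to no leaf of $T$ except possibly $u$.

As the leaves of $T$ are pairwise nonadjacent, it remains to exclude an edge $v'p'$, where $p$ is an anchor of a leaf $y\ne u$. By symmetry assume $d(p)\le d(v)$. Then $pp'$ is not an edge of $v\cdots u$, so the components of $T_v-pp'$ and of $T-pp'$ have the same vertex sets. Thus $y$ lies in the component of $p'$. This contradicts Claim 1.3(b) for the tree $T_v$ and the path $v'p'py$. (Here $v'\ne p$, because $v'$ is not adjacent to $y$.) ∎

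Call a leaf $u\ne r$ *bad* if the children of its two anchors are adjacent. With $d(v)<d(w)$ as before, $S(u)$ always meets three chords: $uv$, $uw$, and the chord at $w'$. If $u$ is not bad, then $v'\ne w$, and the chord at $v'$ is a fourth one.

The next lemma is the reason for the exponential weights in $\Phi$. We write $A^{-1}$ for the reverse of a path $A$.

**Lemma 4.3.** *Let $w$ be an anchor of $u$, and let $P_u=QAB$, where $A=a\cdots w$, $B=w'\cdots u$, and $a$ is adjacent to $w'$ (possibly $a=w$). Suppose that some path $Q^*$ with vertex set $V(Q)$ ends at a neighbour of $u$, and that every branch on $Q$ has the same position in $Q^*$ as in $Q$. Then $AB$ contains no branch.*

*Proof.* By Claim 1.3(c), replacing $P_u$ by either of the paths
$$Q^*\,B^{-1}A\qquad\text{and}\qquad Q^*\,u\,A^{-1}(B-u)$$
gives an optimal tree, which we root at the first vertex of $Q^*$. Neither replacement changes the total contribution of $V(P_u)$ to $\Phi$, or that of the subtrees hanging from $Q$.

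Suppose that $AB$ contains a branch, and let $z$ be a deepest vertex in the subtrees hanging from $AB$. In $T$ these subtrees together contribute less than $n\cdot n^{d(z)}$. The first replacement makes every vertex of $A$ deeper, and the second makes every vertex of $B-u$ deeper. So after one of them, $z$ alone contributes at least $n^{d(z)+1}$. This contradicts the maximality of $\Phi(T)$. ∎

**Lemma 4.4.** *If every 5-cycle of $G$ is induced, then some deep tree has no bad leaf.*

*Proof.* Choose a deep tree $T$ with the fewest bad leaves. Suppose that $u$ is bad, with anchors $v,w$ and $d(v)<d(w)$. Lemma 4.3 with $Q^*=Q=r\cdots v$ shows that $v'\cdots u$ contains no branch. Put $x=u^-$, and obtain $T^*$ by replacing $P_u$ with
$$r\cdots v\ \ u\ \ w\cdots v'\ \ w'\cdots x .$$
This only rearranges a pendant path. So $T^*$ is deep, and the paths from $r$ to the other leaves are unchanged. By the choice of $T$, the new leaf $x$ is bad in $T^*$.

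In $T^*$, one anchor of $x$ is $u$, whose child is $w$. Let $z$ be the other anchor. Then $xz$ is a chord of $T^*$, and $z$ is the parent in $T^*$ of one of the three neighbours $u,w',w^-$ of $w$. (The symbols $'$ and $^-$ still refer to $T$.)

If $v'\ne w$, these parents are $v,v',w$. The chords of $T^*$ at these vertices are $vv'$ and $ww'$, so $x=w'$. Then the 5-cycle $v\,v'\,w'\,w\,u$ is not induced, because of the edge $uw'$.

If $v'=w$, these parents are $v,w,v^-$. The only chord of $T^*$ at $v$ or $w$ is $vw$, so $z=v^-$. Then the 5-cycle $v^-\,v\,w\,u\,x$ is not induced, because of the edge $uv$. ∎

Lemmas 4.2 and 4.4 already give the bound $\frac n8+\frac34$. To obtain Corollary 3.2 for $n=18$ and $n=26$ as well, we need one more chord. We find it by moving the root.

**Lemma 4.5.** *Every deep tree $T$ has a chord that meets none of the sets $S(u)$.*

*Proof.* We use the following observation.

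> (∗) Let $T'$ be an optimal tree rooted at a leaf $x$, and let $u\notin\{r,x\}$ be a leaf of both $T$ and $T'$. If $v'$ is still a child of $v$ in $T'$ for both anchors $v$ of $u$, then $x$ is neither in $S(u)$ nor adjacent to a vertex of $S(u)$.

Indeed, $x\ne v'$ because $x$ is the root, and $x$ is not adjacent to $u$ by Claim 1.3(a). An edge $xv'$ would give a path $xv'vu$ that contradicts Claim 1.3(b).

Let $rs$ and $rt$ be the chords at $r$, with $d(t)\le d(s)$, and put $Q=r\cdots s$. The vertex $s$ has degree 2 and its chord goes to $r$, so it is not an anchor. In each of three cases we find a vertex $x$ of degree 2 whose chord is as required.

*Case 1: $Q$ contains a branch $b$.* Let $x$ be the vertex after $b$ on $Q$, and let $T'=T+rs-bx$. In this spanning tree $r$ is not a leaf and only $x$ can be a new leaf. So $T'$ is optimal, $x$ is a leaf of $T'$, and $x$ has degree 2 in $T$. When $T'$ is rooted at $x$, all remaining edges of $T$ keep their direction, so (∗) applies to every leaf $u\ne r$. The chord at $x$ is not $xr$, since $T+rx-bx$ would have fewer leaves than $T$.

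*Case 2: $Q$ contains no branch and no anchor.* Then $t$ lies on $Q$. Let $x=t^-$, which has degree 2, and root the optimal tree $T'=T+rt-xt$ at $x$. Only edges of $Q$ are deleted or change direction, so (∗) applies to every leaf $u\ne r$. The chord at $x$ is not $xr$, since $x\notin\{s,t\}$.

*Case 3: $Q$ contains an anchor but no branch.* Let $p$ be the first anchor on $Q$, and let $y$ be its leaf. The path $P_y$ begins with $Q$ followed by $x=s'$, and $x\ne y$ because $P_y$ contains a branch. Obtain $T'$ by replacing $P_y$ with
$$x\cdots y\ \ p\cdots s\ \ r\cdots p^- .$$
By Claim 1.3(c), $T'$ is optimal and $x$ is one of its leaves, so $x$ has degree 2 in $T$. Root $T'$ at $x$. All remaining edges of $T$ keep their direction, and neither of the deleted edges $p^-p$ and $sx$ joins an anchor to its child. So (∗) applies to every leaf other than $r$ and $y$. The chord at $x$ is not $xr$, since $d(x)>d(s)$. Also $x\notin S(y)$, since $s$ is not an anchor.

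Suppose finally that the chord at $x$ ends in $S(y)$. Then $x$ is adjacent to $w'$ for some anchor $w$ of $y$; if the chord is $xy$, take $w=x$. If $w$ lies on $Q$, then
$$x\cdots y\ \ w\cdots r\ \ s\cdots w'$$
is a path on $V(P_y)$ with adjacent ends, contrary to Claim 1.3(c) and (a). Otherwise Lemma 4.3 applies to $y$ with $A=x\cdots w$ and $Q^*=p'\cdots s\ r\cdots p$. Since $Q$ has no branch, it follows that $P_y$ has no branch, a contradiction. ∎

*Proof of Theorem 3.3.* Take a deep tree. By Lemma 4.2, none of its $\frac n2+1$ chords meets two of the sets $S(u)$. Two chords meet $S(r)$, at least three meet each of the other $\ell-1$ sets, and by Lemma 4.5 at least one meets no set. Therefore
$$\frac n2+1\ge 2+3(\ell-1)+1,\qquad\text{that is,}\qquad \ell\le\frac n6+\frac13 .$$
If every 5-cycle is induced, Lemma 4.4 lets us choose the tree without bad leaves. Then at least four chords meet each $S(u)$ with $u\ne r$, and
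$$\frac n2+1\ge 2+4(\ell-1)+1,\qquad\text{that is,}\qquad \ell\le\frac n8+\frac12 .$$
This proves Theorem 3.3, and with it Theorem 3.1. ∎
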